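# Orientational order of repulsive linear k-mers on triangular lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy inequalities and transfer matrices are used to study straight $k$-mers with nearest-neighbor repulsion $w$ on the triangular lattice. Simulations of dimers and trimers at coverage $k/(2k+1)$ led to the proposal that, for every $k\ge2$, an ordered phase melts into an isotropic one at a finite temperature $T_c(k)$. We prove that the ordered phase exists for every $k\geq 2$, but that for large $k$ there is no isotropic high-temperature phase. At any coverage bounded away from $0$ and $1$, every equilibrium state of long $k$-mers has long-range orientational order when $k_BT\ge Ckw$. In the much wider range $k_BT\ge Cw$, with $C$ independent of $k$, the molecules are parallel over distances exponentially large in $k$. The last result needs no information on positional order, and it holds even when the contact energy of two molecules is of order $k$ times the thermal energy.

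## I. Introduction

Pasinetti, Romá, Riccardo and Ramirez-Pastor [1] simulated repulsive straight $k$-mers on the triangular lattice at coverage $k/(2k+1)$, for $k\le 3$. For dimers and trimers they found a single transition, at which an orientational order parameter $\delta_k$ vanishes. They proposed that the same ordered phase and the same critical behavior occur for all $k\ge2$. Their Free Energy Minimization Criterion Approach (FEMCA) gives a finite critical temperature for every $k$, with $k_BT_c/w\sim 4k/(5\ln k)$ for long molecules.

Rods with only hard-core exclusion have been studied more extensively. Simulations show a nematic phase for $k\ge7$ on square [2] and triangular [3] lattices, which already casts doubt on that extrapolation. Disertori and Giuliani [4] proved nematic order on the square lattice for fugacities $k^{-2}\ll z\ll k^{-1}$. He [5] recently made their proof quantitative and extended it to rectangles. Both proofs use a low-density expansion of the aligned gas, so they need small coverage. Going beyond that expansion is listed as an open problem in Ref. [5].

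With respect to lateral interactions, rigorous results on orientational order concern short molecules with attractive couplings that favor alignment [6]. Longone, Linares and Ramirez-Pastor [7] simulated long attractive rods and left the repulsive case for future work. Crystallization at high fugacity is known for large classes of hard-core lattice particles [8]. Those results do not treat a finite repulsion at a prescribed coverage.

The present work has three aims: (i) to show that long repulsive $k$-mers are aligned over exponentially large distances at all temperatures above a threshold independent of $k$; (ii) to prove long-range order at high temperature, which rules out the proposed finite $T_c(k)$; and (iii) to establish the predicted low-temperature phase for every $k\ge2$. Section II describes the model and a coarse-graining scheme. Section III contains the results and their proofs, and Section IV the conclusions.

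## II. Lattice-gas model and coarse-graining scheme

### A. The model

We represent the triangular lattice as $\mathbb Z^2$. The neighbors of $x$ are $x\pm e_q$, with $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$, and distances are graph distances. Any two of the $e_q$ form a basis, in which a vector of length $r$ has coordinates at most $r$ in absolute value. *Rows* are lines parallel to $e_1$.

A *$q$-rod anchored at $x$* is the $k$-mer $\{x+ie_q:0\le i<k\}$. A configuration $\omega$ is a set of disjoint rods. Let $N$ be the number of rods and $E$ the number of *contacts*, that is, bonds joining different rods. The Hamiltonian of Ref. [1] is $H=wE$, with $w>0$. We write
$$K=w/k_BT\ge0,\qquad W(\omega)=z^{N(\omega)}e^{-KE(\omega)} .$$

A *state* $\nu$ is a translation-invariant probability measure on configurations. Let $\rho(\nu)$, $\varepsilon(\nu)$ and $s(\nu)$ be its number of rods, number of contacts and entropy per site. An *equilibrium state at coverage $\theta$* maximizes $s-K\varepsilon$ subject to $\rho=\theta/k$. We use the following standard facts [9].

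- Thermodynamic limits of the canonical ensemble with periodic boundary conditions are equilibrium states.
- The entropy $s$ is affine and upper semicontinuous. Hence, for $0<\theta<1$, there is a fugacity $z>0$ such that the equilibrium states at coverage $\theta$ maximize $f=s-K\varepsilon+\rho\ln z$ among all states.
- The maximum of $f$ is the pressure $p$, the limit of the logarithm of the partition function per site. Every maximizer is a Gibbs state.

We denote Shannon entropy by $\mathcal S$. For a random variable $X$ with finitely many values, and any positive weights $A$,
$$\mathcal S(X)+\langle\ln A(X)\rangle\le\ln\sum_xA(x).\tag{1}$$
Removing a rod creates no contacts, so in a Gibbs state
$$\Pr(\text{a given rod is present})\le z\Pr(\text{its sites are vacant}).\tag{2}$$

Fix $\theta_0\in(0,2/5]$ and assume $\theta_0\le\theta\le1-\theta_0$. This includes $\theta=k/(2k+1)$. Unless otherwise stated, $c$, $C$ and $\tau$ are positive constants that depend only on $\theta_0$ and may change from line to line.

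**Lemma 1.** *We have $zk\ge c$ and $c/k\le p\le C(K+1/k)$. If $Kk\le1$, then also $zk\le C$.*

*Proof.* Equation (2) gives $\theta/k\le3z$. Cut alternate rows into blocks of $2k$ sites, and put at most one rod on the first $2k-1$ sites of each block. There are no contacts, so $p\ge\ln(1+zk)/(4k)$.

The single-site entropy bound $s\le\rho\ln(3e/\rho)$ gives $kp\le\theta\ln(zk)+3$. Now cut all rows into blocks of $k+\lfloor\theta_0k/2\rfloor$ sites, and put exactly one rod in each. The coverage is $\theta'\ge1-\theta_0/2$, and there are at most three contacts per site. Thus $kp\ge\theta'\ln(zk\theta_0/2)-3Kk$. Comparing the two bounds yields $\ln(zk)\le C(1+Kk)$, and the remaining claims follow. ∎

### B. Order parameter and coarse graining

Let $G(x,y)$ be the probability that $x$ and $y$ are covered by nonparallel rods. In an isotropic disordered phase, $G$ tends to $2\theta^2/3$ at large distances.

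For a finite window $Q$, let $M_q$ count the sites of $Q$ covered by $q$-rods. Put $M=M_1+M_2+M_3$ and $\theta_Q=M/|Q|$. The order parameter of Ref. [1], measured in $Q$, is
$$\delta_k(Q)=\frac{|M_1-M_2|+|M_2-M_3|+|M_3-M_1|}{2M},$$
which we set to zero if $M=0$. If $M_1\ge M_2\ge M_3$, then $M^2(1-\delta_k)=M(M_2+2M_3)\le\frac92M_1(M_2+M_3)$. Therefore
$$\big\langle\theta_Q^2\,[1-\delta_k(Q)]\big\rangle\le\tfrac94\max_{x,y\in Q}G(x,y),\tag{3}$$
while $\langle\theta_Q^2\rangle\ge\theta^2$. It thus suffices to bound $G$.

As in Ref. [4], we coarse-grain on a scale comparable with $k$. We also need to locate interfaces on a finer scale $\ell$, an integer with $2\le\ell\le k/100$. The constants below do not depend on $\ell$.

The *core* of a rod is obtained by removing $2\ell$ sites from each end. Its *halo* is the core together with all neighbors of the core. Divide $\mathbb Z^2$ into $b\times b$ *cells*, with $b=\lfloor k/10\rfloor$.

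**Lemma 2.** *Each cell $B$ has a list of at most $e^{Ck/\ell}$ partitions $B=B_1\cup B_2\cup B_3$, each with at most $Ck$ bonds between different parts, with the following property. For every configuration, some partition in the list has all halo sites of $q$-rods in $B$ inside $B_q$, for $q=1,2,3$.*

*Proof.* Let $x\in B$ be in the halo of a $q$-rod, and let $x'$ be a core site equal or adjacent to $x$. From $x'$, the rod extends at least $2\ell$ steps in both directions, and at least $(k-1)/2$ steps in one direction $v=\pm e_q$. We say that $x$ belongs to class $v$.

Take two nonparallel classes $v,v'$ and use $(v,v')$ as a basis. Let $x$ be in the first class and $y$ in the second. The lines of their rods meet at the site $(y'_1,x'_2)$, and $x'$ and $y'$ are at distance at most $k/5$. If
$$y_1\ge x_1-\ell\quad\text{and}\quad y_2\le x_2+\ell,$$
this site would belong to both rods, which is impossible.

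Let $U$ be the union of the $\ell\times\ell$ grid blocks, in this basis, that meet a quadrant $\{y:y_1\ge x_1,\ y_2\le x_2\}$ with $x$ in the first class. Then $U$ contains the first class and avoids the second. Its boundary is a monotone staircase with steps of length $\ell$. So $U\cap B$ has at most $e^{Ck/\ell}$ possible values and at most $Ck$ boundary bonds.

There are twelve pairs of nonparallel classes. The twelve sets $U$ cut $B$ into at most $2^{12}$ pieces, none of which meets halos of two types. Assigning a type to each piece gives the required list. ∎

A cell is *empty*, *pure* or *mixed* according as it meets halos of zero, one or several types. It is *good* if it and its eight neighbors are pure of the same type, and *bad* otherwise.

The *territory* $V_q$ is the union of the pure cells of type $q$ and of the parts $B_q$ of the mixed cells, using the first suitable partition in each list. Let $V_0$ be the union of the empty cells. These four sets partition the lattice, and $V_q$ contains the halos of all $q$-rods.

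For a finite set $V$, let $\partial V$ be the set of bonds with exactly one end in $V$. A *$q$-segment* of $V$ is a maximal run of its sites in direction $e_q$. Define
$$g_q(V)=\sum_{q\text{-segments }I}\min(1,|I|/k).$$

**Lemma 3.** *Restrict the territories to a large square box $\Lambda$ of cells, containing $N_b$ bad cells. Uniformly in the configuration,*
$$\frac{|V_0|}{k}+\sum_{q=1}^3g_q(V_q)\ge ckN_b-o(|\Lambda|),\qquad \sum_{q=1}^3|\partial V_q|\le CkN_b+o(|\Lambda|).\tag{4}$$

Here and below, $o(|\Lambda|)$ refers to growing boxes with all other parameters fixed.

*Proof.* Away from the boundary of $\Lambda$, both ends of a bond in $\partial V_q$ lie in bad cells. Lemma 2 then gives the second inequality.

Call $x$ *$q$-deep* if $x+ie_q\in V_q$ for all $|i|\le4k$, and *shallow* if this holds for no $q$. There are at most $|V_0|+8k\sum_qg_q(V_q)$ shallow sites. It suffices to find $b^2$ shallow sites in the ball of radius $2k$ around a corner of each bad cell, since these balls have bounded overlap.

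If the cell or one of its neighbors is empty, the claim is clear. Otherwise these nine cells meet the halos of two nonparallel rods, whose cores lie within distance $1.4k$ of the corner. All deep sites in the ball have the same type $q$, since otherwise their defining lines would meet at a site of two territories. One of the two rods has a type different from $q$. The sites $y+ie_q$, with $y$ in its core and $0\le i\le k/2$, are distinct, lie in the ball and are shallow. There are more than $b^2$ of them. ∎

## III. Results

**Theorem 1.** *There are $c>0$ and $k_0$ such that, for $k\ge k_0$, $\theta_0\le\theta\le1-\theta_0$ and $0\le K\le c$, every equilibrium state satisfies*
$$G(x,y)\le e^{-ck}\quad\text{whenever }\operatorname{dist}(x,y)\le e^{ck}.$$

**Theorem 2.** *There are $c>0$ and $k_0$ such that, for $k\ge k_0$, $\theta_0\le\theta\le1-\theta_0$ and $0\le K\le c/k$, every equilibrium state satisfies*
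$$G(x,y)\le e^{-ck}\quad\text{for all }x,y.$$

**Theorem 3.** *Let $k\ge2$ and $\theta=k/(2k+1)$. For $K\ge K_0(k)$, every equilibrium state is a mixture of $3(2k+1)$ extremal periodic Gibbs states. As $K\to\infty$, these converge to the translates and rotations of the ordered structure of Ref. [1], in which each line along the rods alternates $k$ occupied and $k+1$ vacant sites. In particular, $\sup_{x,y} G(x,y)\to0$.*

### A. Order on exponentially large scales

Without solving the gas of parallel rods, we first show that a wall costs it a fixed amount of free energy per row.

For configurations $\sigma,\sigma'$ of $1$-rods in an interval of $n$ sites, define
$$\mathcal T_n(\sigma,\sigma')=W(\sigma)^{1/2}\,e^{-KE(\sigma,\sigma')}\,W(\sigma')^{1/2}.$$
Here $E(\sigma,\sigma')$ counts the pairs $(i,i')$ with $i$ occupied in $\sigma$, $i'$ occupied in $\sigma'$, and $i'-i\in\{0,1\}$. Let $\lambda(n)$ be the Euclidean operator norm of $\mathcal T_n$. For $n<k$ we have $\lambda(n)=1$.

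**Lemma 4.** *There is $\tau_0>0$ such that $\lambda(n)\le e^{p(n+1)-\tau_0}$ for $K\le1$ and all $n\ge k$.*

*Proof.* The transpose $\mathcal T_n^t$ is the transfer matrix to an upper interval shifted one site to the right. Hence $(\mathcal T_n\mathcal T_n^t)^j(\emptyset,\emptyset)$ is the partition function of a zigzag strip of $2j-1$ rows. By the Perron–Frobenius theorem it grows as $\lambda(n)^{2j}$. Copies of the strip with horizontal period $n+1$ have no mutual contacts. Thus
$$\lambda(n)\le e^{p(n+1)}.\tag{5}$$

Now take $\mathcal T=\mathcal T_{2n+1}$ on $[-n,n]$. Its restriction $\mathcal T^0$ to configurations with site $0$ vacant is $\mathcal T_n\otimes\mathcal T_n$, of norm $\lambda_0=\lambda(n)^2$. Choose positive unit vectors with $\mathcal T^0\phi=\lambda_0\psi$. Then
$$\pi(\sigma,\sigma')=\psi(\sigma)\mathcal T^0(\sigma,\sigma')\phi(\sigma')/\lambda_0$$
is a probability distribution with first marginal $\psi^2$.

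Let $a(\sigma)$ be the smaller of $k$ and the distance from $0$ to the occupied sites. Let $\mathcal A$ be the event $a(\sigma')\ge a(\sigma)$. Transposing $\mathcal T$ amounts to reflecting the interval, so we may assume $\pi(\mathcal A)\ge1/2$.

We associate with $\sigma$ configurations $\sigma^*$ in which site $0$ is occupied.

- If $a=a(\sigma)<k$, move a nearest rod $2a-1$ steps toward the origin, using a fixed rule for ties.
- If $a=k$, insert a rod covering the origin, in any of the $k$ possible ways.

Each $\sigma^*$ arises from at most three $\sigma$. Indeed, the position of the rod covering $0$ determines $\sigma$ once we know whether that rod came from the left, came from the right, or was inserted.

All newly occupied sites lie in $[-a+1,a-1]$. On $\mathcal A$, this interval is vacant in $\sigma'$. The change therefore creates at most one contact with $\sigma'$ and at most two within the row. So on $\mathcal A$ we have $\mathcal T(\sigma^*,\sigma')\ge e^{-2K}\mathcal T^0(\sigma,\sigma')$, with an extra factor $z^{1/2}$ on the right for an insertion.

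Extend $\phi$ by zero and put $\kappa=\frac13e^{-4K}\min(1,zk)$. Then
$$\lambda(2n+1)^2\ge\|\mathcal T\phi\|^2\ge\lambda_0^2+\kappa\lambda_0^2\sum_\sigma\psi(\sigma)^2\,\pi(\mathcal A\mid\sigma)^2\ge\lambda(n)^4(1+\kappa/4),$$
by Jensen's inequality. Lemma 1 gives $\kappa\ge c$. Applying Eq. (5) to $2n+1$ completes the proof. ∎

Let $Z_q(V)$ be the sum of $W$ over configurations of $q$-rods with halos in $V$.

**Proposition 1.** *If $K\le1$ and $p\ell\le\tau_0/10$, then for every finite $V$,*
$$\ln Z_q(V)\le p|V|-\tau g_q(V).$$

*Proof.* By symmetry take $q=1$. Write $Z_1(V)$ as a matrix element, between empty rows, of a product of row-to-row transfer matrices.

Consider the matrix between rows $j$ and $j+1$. Since halos lie in $V$, each core in either row projects along $e_2$ into a segment $I$ of row $j$. Drop the contacts and exclusions between rods belonging to different segments. The matrix is then bounded entrywise by a submatrix of $\bigotimes_I\mathcal T_{|I|+4\ell}$. Multiplying norms over all rows gives
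$$Z_1(V)\le\prod_I\lambda(|I|+4\ell).$$

If $|I|+4\ell\ge k$, Lemma 4 bounds the factor by $e^{p|I|-\tau_0/2}$. Otherwise the factor is $1\le e^{p|I|-c|I|/k}$, because $p\ge c/k$. ∎

This use of norms is related to chessboard estimates [10]. We apply it to one orientation at a time, so reflection positivity of the full model is not needed.

*Proof of Theorem 1.* Sample an equilibrium state. Let $\Gamma$ be the triple of territories restricted to $\Lambda$. Let $\omega_\Lambda$ consist of the rods in $\Lambda$ outside a boundary layer of fixed width, and split it by type into $\omega^1,\omega^2,\omega^3$. We have
$$\mathcal S(\omega_\Lambda)+\langle\ln W(\omega_\Lambda)\rangle=p|\Lambda|+o(|\Lambda|).$$
Also $\mathcal S(\omega_\Lambda)\le\mathcal S(\Gamma)+\sum_q\mathcal S(\omega^q\mid\Gamma)$, and repulsion gives $W(\omega_\Lambda)\le\prod_qW(\omega^q)$. Applying Eq. (1) conditionally on $\Gamma$ gives
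$$p|\Lambda|\le\mathcal S(\Gamma)+\sum_q\langle\ln Z_q(V_q)\rangle+o(|\Lambda|).\tag{6}$$

Provided $p\ell\le\tau_0/10$, Proposition 1 and Lemmas 1 and 3 imply
$$2t\langle N_b\rangle\le\mathcal S(\Gamma)+o(|\Lambda|),\qquad t=c_1k,\tag{7}$$
with $c_1>0$ independent of $\ell$. Using Eq. (1) with weights $e^{-tN_b}$, we obtain
$$t\langle N_b\rangle\le\ln\sum e^{-tN_b}+o(|\Lambda|).\tag{8}$$
The sum is over the possible values of $\Gamma$ together with the set of bad cells.

A good cell has the same type as its neighbors. So $\Gamma$ is determined by the bad cells and the territories inside them, up to three choices if there is no bad cell. By Lemma 2, the sum in Eq. (8) is at most $3(1+e^{Ck/\ell-t})^{|\Lambda|/b^2}$.

Choose $\ell$ to be a constant such that $Ck/\ell\le t/2$. By Lemma 1, the condition $p\ell\le\tau_0/10$ then holds for $K\le c$ and $k\ge k_0$. Equation (8) shows that a given cell is bad with probability at most $e^{-t/2}$.

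If two sites at distance $r$ are covered by nonparallel rods, a box of $C(1+r/k)^2$ cells containing both rods must contain a bad cell. Thus $G\le C(1+r/k)^2e^{-c_1k/2}$, which proves the theorem. ∎

### B. Long-range order

Proposition 1 counts only parallel rods, so it cannot distinguish large interfaces from small islands. We now prove a bound that allows such islands. The idea is to fill the complement of a territory with the best ordered state. Assume $Kk\le1$ and $k$ large, so that $c\le zk\le C$ and $z\le1$.

*A single row.* Let $Y(n)$ be the partition function of $n$ consecutive sites at fugacity $z$, without repulsion. Define $p_0$ by $e^{-p_0}+ze^{-kp_0}=1$. Then $c\le kp_0\le C$.

Mark the integers independently with probability $1-e^{-p_0}$. A walker jumps $k$ steps from a marked site and one step from an unmarked site. The probability that it visits $n$, starting from $0$, is $u(n)=Y(n)e^{-p_0n}$.

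Any walker arriving from the left visits the site that follows $k-1$ unmarked sites. This gives $u(n)\ge e^{-kp_0}$. Coupling walkers started at $-n$ and $-n'$ through the same marks also gives
$$|u(n)-u(n')|\le(1-e^{-kp_0})^j\quad\text{for }n,n'\ge jk.$$
Thus $u$ has a limit $u_\infty$. For each $\eta>0$ there is an integer $R\ge3$, independent of $k$, such that
$$|\ln u(n)-\ln u_\infty|\le\eta\quad\text{for }n\ge(R-1)k.\tag{9}$$

For $n<k$ we have $u(n)=e^{-p_0n}$. For $n\ge k$, the probability of jumping over $n$ is $(1-e^{-p_0})\sum_{i=1}^{k-1}u(n-i)\ge c$. Hence
$$u(n)\le e^{-c\min(1,n/k)},\qquad u_\infty\le e^{-c}.\tag{10}$$

*The best ordered state.* Let $m(\nu)$ be the density of rods not of type $1$. The function
$$\Phi(m)=\max\{f(\nu):m(\nu)\le m\}$$
is concave and nondecreasing. Put $m_0=k^{-3}$. Let $\mu$ attain $\Phi(m_0)$, and let $h\ge0$ be the slope of a supporting line of $\Phi$ at $m_0$.

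Every state satisfies $f-hm\le\Phi(m_0)-hm_0$, and $\mu$ attains this bound. So $\mu$ is a Gibbs state for the weight $W_h$, obtained from $W$ by a factor $e^{-h}$ for each rod not of type $1$. The corresponding pressure $p_h$ satisfies
$$p_h=f(\mu)-hm(\mu),\qquad p_h+hm_0=\Phi(m_0)\le p.\tag{11}$$

Configurations of $1$-rods give $p_h\ge c/k$, as in Lemma 1, and $p_h\ge p_0-3K$. Under $\mu$, the variable recording which rod of type $2$ or $3$, if any, is anchored at a site has entropy at most $Ck^{-3}\ln k$. The $1$-rods contribute at most $p_0$ to $f(\mu)$. Consequently,
$$|p_h-p_0|\le3K+k^{-2}.\tag{12}$$
Finally, Eq. (2) shows that the coverage $\theta_1$ by $1$-rods in $\mu$ obeys $\theta_1\le zk(1-\theta_1)$. Thus $1-\theta_1\ge c$.

Given $0<\eta<1/100$, take $R$ from Eq. (9), and set $D=Rk$ and $\ell=\lfloor\eta k\rfloor$. Let $Z^h_1(V)$ be the sum of $W_h$ over configurations with all halos in $V$ and with all rods not of type $1$ farther than $2D$ from the complement of $V$. Define $Z_2^h$ and $Z_3^h$ by rotation.

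**Proposition 2.** *If $KD\le\eta$ and $k\ge k_0(\eta)$, then, uniformly in $V\subset\Lambda$,*
$$\ln Z_q^h(V)\le p_h|V|-\tau g_q(V)+C\eta|\partial V|+o(|\Lambda|).$$
*The constants $\tau$ and $C$ do not depend on $\eta$.*

*Proof.* Take $q=1$. Enlarge $\Lambda$ by a margin of width $k$, which changes its volume by $o(|\Lambda|)$.

**1) Decomposition of the rows.** A segment of $V$ is *long* if it has at least $3D$ sites, and *short* otherwise. A long segment consists of two *end pieces* of $D$ sites each and a *bulk* between them. Let $V^\circ$ be the union of the bulks.

If two consecutive long segments in a row are separated by fewer than $k$ sites, that gap and the two adjoining end pieces form a *double seam*. Every other end piece is a *single seam*. Let $N_2$ and $N_1$ count the double and single seams. Let $J$ be the union of all seams, and put $F=\Lambda\setminus(V^\circ\cup J)$.

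Every segment of $V^\circ$ or $F$ has at least $k$ sites. Half of the single seams have $F$ on their left, and half have it on their right. The number of long segments is $N_1/2+N_2$, and
$$|J|+|V\setminus V^\circ|\le CD|\partial V|.\tag{13}$$

For a configuration of $1$-rods anchored in a segment of $V^\circ$ or $F$, define two *offsets*.

- The left offset is the number of sites of the segment before the first anchor, truncated at $k-1$. It equals $k-1$ if there is no anchor.
- The right offset is minus the number of sites covered beyond the right end of the segment.

The $1$-rods anchored in a seam then have an available interval whose length is that of the seam plus the two adjoining offsets.

**2) Upper bound for $V$.** In a configuration counted by $Z^h_1(V)$, let $\zeta$ be the set of rods anchored in $V^\circ$. It includes all rods not of type $1$. Let $d(\zeta)$ be the sum of its offsets over all bulks, and put
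$$X=\sum_\zeta W_h(\zeta)e^{p_0d(\zeta)}.$$

Ignore the contacts of the remaining rods. An end piece with adjoining offset $d$ contributes at most $Y(D+2\ell+d)$. A short segment $I$ contributes at most $Y(|I|+4\ell)$. Since $p_0\ell\le C\eta$, Eqs. (9) and (10) give
$$\begin{aligned}\ln Z^h_1(V)\le{}&\ln X+p_0|V\setminus V^\circ|+(N_1+2N_2)\ln u_\infty\\&-c\sum_{I\text{ short}}\min(1,|I|/k)+C\eta|\partial V|.\end{aligned}\tag{14}$$

**3) Filling the complement.** Sample $\mu$ and keep the rods anchored in $F$. Their entropy is at least $s(\mu)|F|$. This standard inequality follows from the chain rule in lexicographic order, because $s(\mu)$ is the entropy of one anchor variable given its entire past. Their mean number of contacts is at most $\varepsilon(\mu)|F|$, as is seen by assigning half of each contact to each of its two rods.

Now discard the rods not of type $1$ that are anchored within distance $4k$ of $V$, and call the result $\xi$. At most $CD^2|\partial V|$ sites of $F$ are concerned. The entropy lost is therefore at most $CD^2k^{-3}(\ln k)|\partial V|\le\eta|\partial V|$. Discarding rods does not decrease $W_h$. By Eq. (11),
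$$\mathcal S(\xi)+\langle\ln W_h(\xi)\rangle\ge p_h|F|-\eta|\partial V|.$$

Let $d(\xi)$ be the sum of the offsets at those ends of segments of $F$ that adjoin a seam. Anchors of $1$-rods have density $\theta_1/k$, and $k$ consecutive sites contain at most one of them. So the mean left offset is $(k-1)(1-\theta_1/2)$ and the mean right offset is $-(k-1)\theta_1/2$. Each occurs $N_1/2$ times, whence
$$p_0\langle d(\xi)\rangle=\tfrac12N_1p_0(k-1)(1-\theta_1)\ge cN_1.$$
Equation (1) now yields
$$\ln\sum_\xi W_h(\xi)e^{p_0d(\xi)}\ge p_h|F|+cN_1-\eta|\partial V|.\tag{15}$$

**4) Gluing.** Any $\zeta$ and any $\xi$ are compatible. Add arbitrary $1$-rods in the available interval of each seam. These intervals are disjoint and have at least $D-k$ sites. Different choices give different configurations, since the three sets of anchors are disjoint.

A contact not already counted in $\zeta$ or $\xi$ involves a seam rod, a site of $V\setminus V^\circ$, or a bond of $\partial V$. By Eq. (13) there are at most $CD|\partial V|$ such contacts, and $KD\le\eta$.

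The partition function with weight $W_h$ of all rods anchored in $\Lambda$ is $e^{p_h|\Lambda|+o(|\Lambda|)}$. Equations (9) and (15) therefore imply
$$\begin{aligned}p_h|\Lambda|+o(|\Lambda|)\ge{}&\ln X+p_0|J|+(N_1+N_2)\ln u_\infty\\&+p_h|F|+cN_1-C\eta|\partial V|.\end{aligned}\tag{16}$$

Eliminate $\ln X$ between Eqs. (14) and (16). By Eqs. (12) and (13), the volume terms add up to $p_h|V|$ within $C\eta|\partial V|$. The seams contribute $N_2\ln u_\infty-cN_1$, which is at most $-\tau$ times the number of long segments. Together with the short segments, this gives the term $-\tau g_1(V)$. ∎

*Proof of Theorem 2.* We use induction on the size of contours, as in Zahradník's form of Pirogov–Sinai theory [11]. Distances between cells are measured in the maximum norm of the cell grid.

**1) Contours.** Mark every cell within distance $30R$ of a bad cell. A *contour* is a component of the marked cells, with corner adjacency allowed. The *hull* of a finite contour is the contour together with the finite edge-connected components of its complement.

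We use the usual planar facts about such sets [12]. Two hulls are either nested, or disjoint and nonadjacent. A contour that meets the hull of another lies inside it and has smaller diameter. The cells adjoining a hull from outside are unmarked and form a connected set. They therefore have one common type, the *exterior type*.

Let $P_j$ be the probability that a given cell is bad and belongs to a contour of diameter at least $j$, possibly infinite. Put $R'=60R+1$. We claim that, for suitable $\eta$ and large $k$,
$$P_j\le\exp\big(-c_2k\lceil j/R'\rceil\big)\qquad(j\ge1).\tag{17}$$

Assume this for all indices below $j$, which is no assumption when $j=1$. The probability that a cell lies in the hull of a contour of diameter less than $j$ is then at most
$$\sum_{1\le i<j}(2i+1)^2P_i\le e^{-c_2k/2}\le m_0,\tag{18}$$
for $k$ above a threshold independent of $j$.

**2) Erasing small contours.** Assign each maximal hull of diameter less than $j$ entirely to the territory of its exterior type. Let $V_q$ and $\Gamma$ now refer to the modified territories in $\Lambda$. Let $N_b$ count only the bad cells of the remaining contours.

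If the halo of a rod lies inside an erased hull, assign the rod to the family given by the exterior type. Assign every other rod to the family of its own type. A halo that crosses the boundary of an erased hull meets an adjoining unmarked cell, so it lies entirely in good cells of the exterior type. Thus all halos of family $q$ lie in the modified territory of type $q$.

Call a rod *foreign* if its type differs from its family. By Eq. (18), foreign rods have density at most $m_0$. The modified territories have boundary bonds only in the remaining bad cells, which are more than $30R$ cells away from every erased hull. Foreign rods are therefore farther than $2D$ from these boundaries. After omitting the rods in a layer of width $3D$ at the boundary of $\Lambda$, family $q$ is counted by $Z^h_q(V_q)$.

Lemma 3 also remains valid. Its proof uses only empty cells and rods whose halos meet a remaining contour, and those rods keep their own type.

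**3) The induction step.** Repeat the derivation of Eq. (6) with these three families, restoring a factor $e^h$ for each foreign rod:
$$p|\Lambda|\le\mathcal S(\Gamma)+\sum_q\langle\ln Z_q^h(V_q)\rangle+hm_0|\Lambda|+o(|\Lambda|).$$
Apply Proposition 2. By Eq. (11), the terms proportional to $|\Lambda|$ can be dropped, leaving
$$\Big\langle p_h|V_0|+\tau\sum_qg_q(V_q)-C\eta\sum_q|\partial V_q|\Big\rangle\le\mathcal S(\Gamma)+o(|\Lambda|).$$
Fix $\eta$ small enough, depending only on $\theta_0$. Lemma 3 then gives Eqs. (7) and (8) again, with a new constant $c_1$. This choice fixes $R$, and $KD\le\eta$ becomes $K\le c/k$.

The remaining bad cells in $\Lambda$ form clusters connected by steps of length at most $R'$. Each cluster has at least $\lceil j/R'\rceil$ cells, unless it comes within distance $R'$ of the boundary of $\Lambda$. There are at most $C_\eta^{\,n}$ clusters of $n$ cells through a given cell, including the choice of territories inside them. Here $C_\eta$ does not depend on $k$, because $k/\ell\le2/\eta$. As before, these data determine $\Gamma$ up to three choices. Hence
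$$\ln\sum e^{-tN_b}\le\frac{|\Lambda|}{b^2}\sum_{n\ge\lceil j/R'\rceil}(C_\eta e^{-t})^n+o(|\Lambda|).$$
Since $\langle N_b\rangle=P_j|\Lambda|/b^2$, Eq. (8) proves Eq. (17) with $c_2=c_1/2$. The required lower bound on $k$ does not depend on $j$.

**4) Conclusion.** By Eq. (17), almost surely there is no infinite contour, and each cell lies in finitely many hulls. Erasing all maximal hulls leaves a single territory. Thus all cells outside the hulls have the same type. These cells are unmarked, so every rod meeting one of them has that type too. Letting $j\to\infty$ in Eq. (18) gives $G(x,y)\le2e^{-c_2k/2}$ for all $x,y$. ∎

### C. The low-temperature phase

*Proof of Theorem 3.* In this proof constants may depend on $k$.

**1) The energy.** As for the triangular Ising antiferromagnet [13], we sum over elementary triangles. For a triangle with $i$ occupied corners, $\binom i2-i+1$ equals $1$ if the triangle is empty or full, and $0$ otherwise. Let $\Delta$ count the empty and full triangles on an $L\times L$ torus. Summation gives $\Delta=2[E+(k-1)N]-6kN+2L^2$, that is,
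$$E=\Delta/2+(2k+1)N-L^2.\tag{19}$$
Put $z=e^{Ky}$ with $1\le y\le2k$, and $a=y/(2k+1)$. Then
$$E-yN=(1-a)E+a\Delta/2-aL^2.\tag{20}$$
Contacts and empty or full triangles thus have positive costs, uniformly in $y$.

**2) Ground states.** Consider a configuration of the plane with no contacts and no empty triangles. Label sites by their Euclidean abscissa and their row number. By symmetry, assume that a rod occupies $(0,0),\dots,(k-1,0)$.

All sites adjacent to this rod are vacant. Since no triangle is empty, the sites $(0,\pm2),\dots,(k-1,\pm2)$ are occupied. They form two horizontal rods, because $k\ge2$ and there are no contacts. Repeating this argument gives a rod in every even row. The triangles at the right ends of these rods force $(k+\frac12,j)$ to be occupied for every odd $j$.

The sites $(k+1,j)$ with $j$ even are then vacant, since otherwise three noncollinear sites would belong to one rod. Hence the rod through $(k+\frac12,j)$ is horizontal and starts there. The same holds on the left.

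The configuration therefore contains all translates of the first rod by the lattice generated by $(k+\frac12,\pm1)$, which has index $2k+1$. These rods have no contacts and, by Eq. (19), leave no empty or full triangle. No further rod can be added without a contact. So Eq. (20) has exactly $3(2k+1)$ periodic ground states, all related by lattice symmetries.

**3) Pure phases.** By compactness, any local disagreement with all these ground states forces a contact or an empty triangle within a bounded distance. This gives the Peierls condition [14], uniformly in $y$: the excess $U(\mathcal C)$ of $E-yN$ due to a Pirogov–Sinai contour $\mathcal C$ is at least $c|\mathcal C|$. Also, any two configurations can be joined across an empty layer of bounded width.

Pirogov–Sinai theory [11,12], in its version allowing hard cores [15], then gives the following for large $K$, uniformly in $y$.

- Each of the symmetry-related ground states generates an extremal periodic Gibbs state, which converges to it as $K\to\infty$.
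- Every periodic Gibbs state is a mixture of these states.
- In these states all contours are finite, and a contour $\mathcal C$ occurs with probability at most $e^{-KU(\mathcal C)+C|\mathcal C|}$.

**4) Fixing the coverage.** Let $N(\mathcal C)$ be the excess number of rods in the configuration whose only contour is $\mathcal C$. By Eq. (19), $\rho-1/(2k+1)$ is the mean of $\sum_{\mathcal C}N(\mathcal C)$ per site. Moreover,
$$N(\mathcal C)\ge1\ \Rightarrow\ U(\mathcal C)\ge2k+1-y,\qquad N(\mathcal C)\le-1\ \Rightarrow\ U(\mathcal C)\ge y.$$

By the Peierls condition and the probability bound, contours with $U\ge U_0$ contribute $O(e^{-KU_0})$ to this mean. Conversely, a fixed local defect of energy $U$ has density at least $ce^{-KU}$. This follows from the Gibbs property, since a fixed neighborhood agrees with the ground state with probability at least $1/2$.

At $y=1$, removing a rod costs $U=1$, whereas every contour with excess rods costs at least $2k$. Hence $\rho<1/(2k+1)$ for large $K$.

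At $y=2k$, insert a rod in one of the gaps of $k+1$ vacant sites. It makes $2k-1$ contacts on each side and one at an end. Its cost is $U=4k-1-2k=2k-1$, whereas every contour with missing rods costs at least $2k$. Hence $\rho>1/(2k+1)$ for large $K$.

The density of maximizers of $f$ is nondecreasing in $z$. The fugacity corresponding to coverage $k/(2k+1)$ therefore has $1\le y\le2k$, and step 3 applies. ∎

### D. Comparison with the proposed critical behavior

Take $\theta=k/(2k+1)$ and $k$ large. By Theorem 2 and Eq. (3), $\delta_k$ is exponentially close to $1$, in the weighted mean of Eq. (3), in arbitrarily large windows and at all sufficiently high temperatures. There is thus no finite temperature above which the adlayer is isotropic. The FEMCA value of $T_c$ lies well inside the range of Theorem 1, so on both sides of it the same bound holds in windows of diameter up to $e^{ck}$.

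The exponents fitted in Ref. [1] for $k=2,3$ cannot be asymptotic either. Since $0\le\delta_k\le1$, the susceptibility used there obeys $\chi\le L^2/(4k_BT)$. This forces $\gamma/\nu\le2$, whereas the fitted ratios are about $2.3$ and $2.4$. The fitted values $\nu\approx1/2$, $\alpha\approx1$ and $\beta\approx0$ are those expected of a first-order transition [16], although we do not prove that the transition is of first order.

## IV. Conclusions

The ordered phase predicted in Ref. [1] exists at coverage $k/(2k+1)$ for every $k\ge2$, and it has exactly $3(2k+1)$ periodic pure forms. The order-disorder scenario observed for dimers and trimers does not extend to long molecules, which retain long-range orientational order at arbitrarily high temperature. At all temperatures above a fixed multiple of $w/k_B$, they are aligned over distances exponentially large in $k$. Both statements hold at any coverage bounded away from $0$ and $1$, beyond the dilute hard-core regime of Refs. [4,5].

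Several questions remain open. For $Cw\le k_BT\le Ckw$, order has been proved on exponentially large scales but not on all scales. Temperatures between the ranges of Theorems 3 and 1 are not covered, and the melting of positional order has not been located. Our threshold $k_0$ has not been optimized and is expected to be far above the true one.
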